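\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newproof{pf}{Proof}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\s{{\mathfrak s}}

\begin{document}

\begin{frontmatter}
\title{The Second Eigenvalue of the Graphs $D(k,R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang, Cai, Zhang and Sun recently proved Ustimenko's bound $2\sqrt q$ for the second eigenvalue of
the components of $D(k,q)$, and asked about other finite commutative rings $R$. We show that for every
$k$ and every such $R$, the components of $D(k,R)$ have second eigenvalue at most $2|R|/\sqrt q$, where $q$ is
the least order of a residue field. For $q\geqslant3$ we express this eigenvalue exactly in terms of the
residue fields. We also determine the $q$ for which the bound is attained for all $k\geqslant5$: they
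are the squares and the proper powers of 2, 3 and 5, other than 4.
\end{abstract}
\end{frontmatter}

\section{Introduction}

For a graph $\Gamma$, write $\lambda_1(\Gamma)\geqslant\lambda_2(\Gamma)\geqslant\cdots$ for the
eigenvalues of the adjacency matrix. When $\Gamma$ is connected and $d$-regular, the gap
$d-\lambda_2(\Gamma)$ controls its isoperimetric constant, and $\Gamma$ is called {\em Ramanujan\/} if
$\lambda_2(\Gamma)\leqslant2\sqrt{d-1}$; see~\cite{HLW}.

The graphs $D(k,q)$ of Lazebnik and Ustimenko~\cite{LU} are bipartite and $q$-regular of girth at least
$k+4$, and $D(k+1,q)$ covers $D(k,q)$; see the survey~\cite{LW}. Ustimenko conjectured that their
components $CD(k,q)$ satisfy $\lambda_2\leqslant2\sqrt q$. Moorhouse, Sun and Williford~\cite{MSW} proved
this for $k=4$ by finding the whole spectrum, and Gupta and Taranchuk~\cite{GT} proved it for $k=5,6$ and $q$
odd. The general case has now been deduced from Drinfeld's theorem~\cite{D} by Yang, Cai, Zhang and Sun.

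\begin{theorem}[\cite{YCZS}]\label{field}
For every $k\geqslant2$ and every prime power $q$, we have $\lambda_2(CD(k,q))\leqslant2\sqrt q$.
\end{theorem}

The same equations define an $|R|$-regular graph $D(k,R)$, with components $CD(k,R)$, over any finite
commutative ring $R$ with $1\neq0$. It is asked in~\cite[Sec.8]{YCZS} whether these graphs obey an
analogous bound. We answer this question, and prove more.

\begin{theorem}\label{main}
Let $k\geqslant2$, and let $R$ be a finite commutative ring whose residue fields have orders
$q=q_1\leqslant\cdots\leqslant q_s$. Then
\begin{equation}\label{bound}
\lambda_2(CD(k,R))\leqslant\frac{2|R|}{\sqrt q}.
\end{equation}
If $q\geqslant3$, then in fact
\begin{equation}\label{formula}
\frac{\lambda_2(CD(k,R))}{|R|}=\max_{1\leqslant i\leqslant s}\frac{\lambda_2(CD(k,q_i))}{q_i}.
\end{equation}
\end{theorem}

As for fields, (\ref{bound}) is trivial when $q\leqslant4$. The hypothesis $q\geqslant3$
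in~(\ref{formula}) cannot be dropped, since the identity fails for $\Z/4\Z$.

We also find when (\ref{bound}) gives the exact value for all $k\geqslant5$. Let $\E$ be the set of prime
powers $q=p^e>4$ such that either $e$ is even, or $p\leqslant5$ and $e\geqslant2$.

\begin{theorem}\label{sharp}
Let $R$ and $q$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[(i)]If $q\in\E$, then $\lambda_2(CD(k,R))=2|R|/\sqrt q$ for all $k\geqslant5$.
\item[(ii)]If $q\notin\E$, then $\lambda_2(CD(5,R))<2|R|/\sqrt q$.
\item[(iii)]For all $k\geqslant5$ we have $\lambda_2(CD(k,R))\geqslant\frac{|R|}q(2\sqrt q-c)$, where $c$ is an
absolute constant.
\end{itemize}
\end{theorem}

In particular $CD(k,q)$ is never Ramanujan when $q\in\E$ and $k\geqslant5$. We do not know whether the
strict inequality in (ii) persists for every $k$.

Our proof of (\ref{formula}) is elementary and does not use Theorem~\ref{field}. Its main point is that
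the eigenfunctions not inherited from the residue field are supported over `hyperplane sections' of
$CD(k,q)$, and that each component of such a section has at most one cycle. Theorem~\ref{main} is proved in
Section~\ref{rings}, and Theorem~\ref{sharp} in Section~\ref{exact}.

\section{The Graphs $D(k,R)$ and their Reductions}\label{results}

The vertices of $D(k,R)$ are the {\em points\/} $P(p_1,\ldots,p_k)$ and the {\em lines\/}
$L(\ell_1,\ldots,\ell_k)$, with coordinates in $R$. A point and a line are adjacent iff
$p_2+\ell_2=p_1\ell_1$, $\,p_3+\ell_3=p_1\ell_2$ (when $k\geqslant3$), and for $4\leqslant j\leqslant k$,
\[p_j+\ell_j=\begin{cases}p_{j-2}\ell_1,&\text{if $j\equiv0,1\bmod4$;}\\
p_1\ell_{j-2},&\text{if $j\equiv2,3\bmod4$.}\end{cases}\]
We take $CD(k,R)$ to be the component containing the zero point; all components are isomorphic by
Lemma~\ref{coset} below.

Reduction modulo a proper ideal $I$ maps $CD(k,R)$ onto $CD(k,R/I)$. It maps the neighbours of a vertex
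$|I|$-to-one onto the neighbours of its image. So eigenfunctions pull back to eigenfunctions, and their
eigenvalues are multiplied by $|I|$. An eigenvalue is {\em new\/} relative to $CD(k,R/I)$ if it has an
eigenfunction orthogonal to all pulled-back functions. We use the same term for the covers
$CD(k,q)\to CD(k_0,q)$. Theorem~\ref{main} will follow from the next result.

\begin{theorem}\label{local}
Let $R$ be a finite commutative local ring with residue field $\F_q$, $q\geqslant3$. Every eigenvalue
$\lambda$ of $CD(k,R)$ which is new relative to $CD(k,q)$ satisfies
\[|\lambda|\leqslant\frac{|R|}q\min\bigl\{2\sqrt{q-1},\ \lambda_2(CD(k,q))\bigr\}.\]
If $R$ is not a field, the largest new eigenvalue tends to $\frac{|R|}q\,2\sqrt{q-1}$ as $k\to\infty$.
\end{theorem}

Thus, after scaling, enlarging the ring adds only eigenvalues within the Ramanujan bound for degree $q$. One
might hope that enlarging $k$ eventually does the same, up to a small error. This is false.

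\begin{theorem}\label{tower}
Fix a square $q$ and an integer $k_0\geqslant2$. As $k\to\infty$, the largest eigenvalue of $CD(k,q)$ which is
new relative to $CD(k_0,q)$ is at least $2\sqrt q-1/\sqrt q-o(1)$.
\end{theorem}

Note that $2\sqrt q-1/\sqrt q>2\sqrt{q-1}$. Theorem~\ref{tower} is proved in Section~\ref{squares}.

\section{Background on Finite Fields}\label{background}

Let $F=\F_q$ with $q=p^e$, and put $\psi(a)=\zeta_p^{tr(a)}$, where $tr$ is the absolute trace. In the rest of
this section, which is needed only for Theorem~\ref{sharp}, $q$ is odd. For $f\in F[s]$ and a multiplicative
character $\chi$, put
\[\varepsilon_f=\sum_{s\in F}\psi(f(s)),\qquad\varepsilon_{\chi,f}=\sum_{s\neq0}\chi(s)\psi(f(s)),\qquad
\tau(\chi)=\sum_{s\neq0}\chi(s)\psi(s).\]
Let $\eta$ be the quadratic character. For $\alpha\neq0$, the substitution $u=s^2$ gives
\begin{equation}\label{gauss}
\varepsilon_{\rho^2,\alpha s^2}=\overline{\rho(\alpha)}\bigl(\tau(\rho)+\eta(\alpha)\tau(\rho\eta)\bigr).
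\end{equation}
Both Gauss sums have absolute value $\sqrt q$ when $\rho\neq1,\eta$.

Fix a valuation $\nu$ of $\Q(\zeta_p,\zeta_{q-1})$ with $\nu(p)=p-1$, and let $\omega$ be the associated
Teichm\"uller character, with $\omega(0)=0$ and $0^0=1$. For $0\leqslant i\leqslant q-1$, write $i_l$
($l\in\Z/e\Z$) for the base $p$ digits of $i$, and $\sigma(i)$ for their sum. Stickelberger's theorem, in the
form used by Ax~\cite{Ax}, states that
\[\psi(s)=\sum_{i=0}^{q-1}c_i\,\omega(s)^i\quad\text{for all $s\in F$, where }\nu(c_i)=\sigma(i).\]

\begin{lemma}\label{valuation}
Let $d\geqslant2$, $p>2d-1$ and $1\leqslant m\leqslant q-1$. Suppose $n$ digits of $m$ are congruent to $1$
modulo $d$, and the others are divisible by $d$. If $\alpha\neq0$, and either $\beta\neq0$ or $n=0$, then
\[\nu\Bigl(\,\sum_{s\in F}\omega(s)^{q-1-m}\psi(\alpha s^d+\beta s)\Bigr)=\frac{\sigma(m)+(d-1)n}d.\]
\end{lemma}

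\begin{pf}
The right side is less than $\nu(q)$. Modulo $q$, the sum equals
$(q-1)\sum c_ic_j\omega(\alpha)^i\omega(\beta)^j$, taken over $(i,j)\neq(0,0)$ with $di+j\equiv m\bmod(q-1)$.
For such a pair, put $i^{(l)}=\sum_{r=0}^{e-1}i_{l+r}p^r$, and similarly for $j$ and $m$. Then
$\kappa_l=(di^{(l)}+j^{(l)}-m^{(l)})/(q-1)$ is a non-negative integer, and
\[di_l+j_l+\kappa_l=m_l+p\kappa_{l+1}.\]
Let $\kappa=\sum_l\kappa_l$. If $m_l\equiv1\bmod d$ and $\kappa_l=\kappa_{l+1}=0$, then $j_l\geqslant1$; so
$\sigma(j)\geqslant n-2\kappa$. Summing over $l$,
\begin{align*}
d\bigl(\sigma(i)+\sigma(j)\bigr)&=\sigma(m)+(p-1)\kappa+(d-1)\sigma(j)\\
&\geqslant\sigma(m)+(d-1)n+(p+1-2d)\kappa.
\end{align*}
The value $\sigma(m)+(d-1)n$ is therefore attained by exactly one pair, namely the one with $m_l=di_l+j_l$ and
$j_l\in\{0,1\}$ for all $l$. Its term is nonzero by hypothesis.\qed
\end{pf}

By a {\em cubic sum\/} we mean $\varepsilon_{\alpha s^3+\beta s}$ with $\alpha\neq0$ and $p\geqslant5$. By a
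{\em twisted sum\/} we mean $\varepsilon_{\chi,\alpha s^2+\beta s}$ with $\alpha\neq0$ and $\chi\neq1$.

\begin{lemma}\label{sums}
\begin{itemize}
\item[(i)]If $q\in\E$, some cubic or twisted sum has absolute value at least $2\sqrt q$.
\item[(ii)]If $q\notin\E$ and $q>3$, no such sum has absolute value $2\sqrt q$.
\item[(iii)]Some twisted sum has absolute value at least $2\sqrt q-O(1)$, with an absolute implied constant.
\end{itemize}
\end{lemma}

\begin{pf}
(i) If $q=r^2$, then $\tau(\rho)=\pm r$ for every $\rho\neq1$ of order dividing $r+1$ \cite[Thm.5.16]{LN}. Take
$\rho$ of order $r+1$, and choose $\alpha$ so that the two terms in (\ref{gauss}) agree.

Now let $p\in\{3,5\}$ and $e\geqslant2$. We use the quadratic forms $tr(\alpha u^{p+1}+\beta u^2)$ over $\F_p$
(compare~\cite{GV}). The radical $W$ of such a form is the set of roots in $F$ of
\[\Lambda(u)=\alpha^pu^{p^2}+2\beta^pu^p+\alpha u,\]
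and its exponential sum has absolute value $\sqrt{q|W|}$. Take any 2-dimensional $\F_p$-subspace $W$ of $F$, and
write $\prod_{w\in W}(u-w)=u^{p^2}+b_1u^p+b_0u$. Each of the $p+1$ lines $\F_pw$ of $W$ contributes a factor
$-w^{p-1}$ to $b_0$. So $b_0=\alpha^{1-p}$ for some $\alpha\in F^\times$, and we can choose $\beta$ so that
the roots of $\Lambda$ are exactly $W$. Then $|\varepsilon_{\alpha u^{p+1}+\beta u^2}|=p\sqrt q$. For $p=3$ this
gives
\[|\varepsilon_{\eta,\alpha s^2+\beta s}|=|\varepsilon_{\alpha u^4+\beta u^2}-\varepsilon_{\alpha s^2+\beta s}|
\geqslant3\sqrt q-\sqrt q.\]
For $p=5$, let $b\in F$ be a nonsquare. Then
\[2\varepsilon_{\alpha s^3+\beta s}=\varepsilon_{\alpha u^6+\beta u^2}+\varepsilon_{\alpha b^3u^6+\beta bu^2}.\]
The second form has radical $\{u\in F:\Lambda(\sqrt b\,u)=0\}$, which is zero because all roots of $\Lambda$ lie in
$F$. Hence $2|\varepsilon_{\alpha s^3+\beta s}|\geqslant5\sqrt q-\sqrt q$.

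(ii) Here $e$ is odd, and either $p\geqslant7$ or $q=5$. Note that $\nu(4q)=e(p-1)$.

Let $\varepsilon$ be a twisted sum with $\beta\neq0$. Apply Lemma~\ref{valuation} with $d=2$ to $\varepsilon$ and to
$\overline\varepsilon$, whose parameters $m$ add up to $q-1$. We get
$\nu(\varepsilon\overline\varepsilon)\leqslant e(p+1)/2<\nu(4q)$. If $\beta=0$ and $\chi$ is not a square, then
$\chi(-1)=-1$ and $\varepsilon=0$. If $\beta=0$ and $\chi=\rho^2$, then $|\varepsilon|=2\sqrt q$ would force
$\tau(\rho)/\tau(\rho\eta)=\pm1$ by (\ref{gauss}). But the automorphism $\zeta_p\mapsto\zeta_p^a$ fixing
$\zeta_{q-1}$ multiplies this ratio by $\eta(a)$. Since $e$ is odd, $\eta(a)=-1$ for some $a\in\F_p^\times$, a
contradiction.

Let $\varepsilon$ be a cubic sum. For $q=5$ its possible values are $0$, $\pm\sqrt5$ and $\frac12(5\pm\sqrt5)$. Let
$p\geqslant7$. If $\beta=0$ and $p\equiv2\bmod3$, then cubing permutes $F$ and $\varepsilon=0$. Otherwise
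Lemma~\ref{valuation} applies with $d=3$ and $m=q-1$, and gives $\nu(\varepsilon^2)\leqslant2e(p+1)/3<\nu(4q)$. As
$\varepsilon$ is real, (ii) follows.

(iii) We follow the usual method for Jacobi sums; compare~\cite{Xi}. Katz's bound for hypergeometric sums
\cite[Thm.8.4.2]{K} gives, for $n\geqslant1$,
\[\Bigl|\sum_{a_1\cdots a_n=b_1\cdots b_n\neq0}\eta(b_1\cdots b_n)\,
\psi\bigl({\textstyle\sum_i}(a_i-b_i)\bigr)\Bigr|\leqslant nq^{n-1/2}.\]
For $\rho\neq1,\eta$ let $z_\rho=\tau(\rho)\overline{\tau(\rho\eta)}/q$, a point of the unit circle. By
orthogonality of characters, $|\sum_\rho z_\rho^n|\leqslant n\sqrt q+2$. By the Erd\H os--Tur\'an inequality, these
$q-3$ points have discrepancy $O(1/M+M/\sqrt q)$ for every integer $M\geqslant1$. Taking $M=\lceil q^{1/4}\rceil$, we
find for large $q$ some $z_\rho$ with argument $\theta=O(q^{-1/4})$. By (\ref{gauss}),
$|\varepsilon_{\rho^2,s^2}|=2\sqrt q\cos\frac\theta2=2\sqrt q-O(1)$.\qed
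\end{pf}

\section{An Edge-Regular Group of Automorphisms of $D(k,R)$}\label{group}

Over fields, a model of $D(4n-5,q)$ by $2\times2$ matrices appears in~\cite{YCZS}. We need a version for all $k$
and $R$. The algebra $\A=R\langle x,y\rangle/(x^2,y^2)$ has a basis consisting of $1$ and the alternating words
in $x$ and $y$, and is graded by length. Write $g_w$ for the coefficient of the word $w$ in $g$. We list the words
of length at least 3 as $w_3=xyx$, $w_4=yxy$, and for $j\geqslant5$,
\[w_j=w_{j-2}\,y\quad(j\equiv0,1\bmod4),\qquad w_j=w_{j-2}\,x\quad(j\equiv2,3\bmod4).\]
The $w_j$ with $j>k$ span an ideal; let $\A_k$ be the quotient. The elements $g\in\A_k$ with constant term 1 and
$g_{xy}+g_{yx}=g_xg_y$ form a group $G$ of order $|R|^{k+1}$. Consider its subgroups
\[U_x=1+Rx,\qquad U_y=1+Ry,\qquad H=H(R)=\langle U_x,U_y\rangle.\]

\begin{lemma}\label{coset}
$D(k,R)$ is isomorphic to the graph with points $G/U_y$, lines $G/U_x$, and one edge joining $gU_x$ to $gU_y$ for each
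$g\in G$. Replacing $G$ by $H$ gives $CD(k,R)$.
\end{lemma}

\begin{pf}
Put $\hat w_2=yx-xy$. For $j\geqslant3$ let $\hat w_j=w_j$ if $w_j$ ends in $x$, and $\hat w_j=-w_j$ otherwise. The
cosets of $U_y$ and of $U_x$ have unique representatives
\[P=1+p_1x+\sum_{j=2}^kp_j\hat w_j\quad\text{and}\quad L=1+\ell_1y-\sum_{j=2}^k\ell_j\hat w_j\]
respectively. These cosets meet iff $P(1+\ell_1y)=L(1+p_1x)$. Comparing coefficients gives the equations of
Section~\ref{results}.\qed
\end{pf}

Thus $H$ acts on $CD(k,R)$ by left multiplication, regularly on the edges. Put $t=xy+yx$, which is central, and
$h=xy-yx$. Let $\s=\s(R)\subset\A_k$ be the span of all $t^ix$, $t^iy$ and $t^ih$ with $i\geqslant0$. It consists of
the elements $z$ without constant term such that $z_{(xy)^i}+z_{(yx)^i}=0$ whenever both words are nonzero in $\A_k$.
We have $hx-xh=2tx$, $\,hy-yh=-2ty$, $\,xhx=yhy=0$ and
\begin{equation}\label{conj}
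\begin{aligned}(1+ax)\,y\,(1-ax)&=y+ah-a^2tx,\\(1+ay)\,x\,(1-ay)&=x-ah-a^2ty.\end{aligned}
\end{equation}
In particular $\s$ is invariant under conjugation by $H$.

We embed $\A$ in the $2\times2$ matrices over $R[t]$ by
\[x\mapsto\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad y\mapsto\begin{bmatrix}0&0\\t&0\end{bmatrix}.\]
Let $\widehat H$ be the group of formal series $1+\sum_wg_ww$ of determinant 1. Its image in $\A_k$ contains $H$.

\begin{lemma}\label{det}
\begin{itemize}
\item[(i)]If $J$ is an ideal of $R$ with $J^2=0$, then every element of $H$ congruent to $1$ modulo $J$ lies in
$1+J\s$.
\item[(ii)]If $R$ is a field of odd order, then the image of $\widehat H$ in $\A_k$ equals $H$, and every nonzero
homogeneous element of $\s$ is the lowest homogeneous part of $g-1$ for some $g\in H$.
\end{itemize}
\end{lemma}

\begin{pf}
The coefficient of $t^i$ in $\det g$ is $g_{(xy)^i}+g_{(yx)^i}$, plus a signed sum of products $g_wg_{w'}$ where
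$w,w'$ are nonempty words of total length $2i$. This gives (i). It also shows that the lowest homogeneous part of
$g-1$ lies in $\s$, for every $g\neq1$ in the image of $\widehat H$.

For homogeneous $z,z'$, the commutator of $1+z+\cdots$ and $1+z'+\cdots$ is $1+(zz'-z'z)+\cdots$. In odd
characteristic $x$ and $y$ generate $\s$ as a Lie algebra, so the second assertion of (ii) follows. The first follows by
cancelling lowest parts one degree at a time.\qed
\end{pf}

\section{Hyperplane Sections of $CD(k,q)$}\label{sections}

In this section $R=F=\F_q$ and $q\geqslant3$. To each vertex $v$ of $CD(k,q)$ we attach an element $n_v\in\s$:
\[n_v=gxg^{-1}\ \text{ if $v=gU_x$},\qquad n_v=gyg^{-1}\ \text{ if $v=gU_y$}.\]
For a linear functional $\xi:\s\to F$, let $\Gamma_\xi$ be the subgraph of $CD(k,q)$ induced on the vertices with
$\xi(n_v)=0$. If there are none, we set $\lambda_1(\Gamma_\xi)=0$.

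\begin{lemma}\label{cycles}
If $\xi\neq0$, then each component of\/ $\Gamma_\xi$ has at most one cycle, and has none if $k\leqslant3$.
Consequently $\lambda_1(\Gamma_\xi)\leqslant2\sqrt{q-1}$, and the elements $n_v$ span $\s$.
\end{lemma}

\begin{pf}
Let $g\in H$ be an edge of $\Gamma_\xi$, with ends $u$ and $v$ in either order, and put $h_g=ghg^{-1}$. By
(\ref{conj}), the neighbours of $v$ can be labelled $u_a$ ($a\in F$), with $u_0=u$, so that
\[\xi(n_{u_a})=\pm\,\xi(h_g)\,a-\xi(tn_v)\,a^2.\]
Call $v$ {\em full\/} if all its neighbours lie in $\Gamma_\xi$. Since $q\geqslant3$, we see that
\begin{itemize}
\item[(a)]$v$ is full iff $\xi(h_g)=\xi(tn_v)=0$;
\item[(b)]$v$ is full if it has three neighbours in $\Gamma_\xi$;
\item[(c)]$v$ is full if it has two neighbours in $\Gamma_\xi$ and one of $\xi(h_g)$, $\xi(tn_v)$ is zero.
\end{itemize}

Suppose the first assertion fails. Then $\Gamma_\xi$ has a connected subgraph $\Theta$ of minimum degree at least 2,
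such that either $\Theta$ has a vertex of degree at least 3, or $k\leqslant3$. In the first case $\Theta$ has a full
vertex by (b). In the second case $ty=0$, so every point of $\Theta$ is full by (c). By (a) and (c), fullness passes
along every edge of $\Theta$. Hence
\[\xi(h_g)=\xi(tn_v)=0\quad\text{for all edges $g$ and vertices $v$ of $\Theta$.}\]
Thus $\Theta$ also lies in the section defined by $z\mapsto\xi(tz)$, and the argument can be repeated. By induction,
$\xi$ vanishes on $t^in_u$, $t^in_v$ and $t^ih_g$ for all $i\geqslant0$, where $g$ is an edge of $\Theta$ with ends
$u,v$. These elements span $g\s g^{-1}=\s$, so $\xi=0$, a contradiction.

In particular $\Gamma_\xi$ is not the whole graph, so the $n_v$ span $\s$. Now orient each cycle of $\Gamma_\xi$
cyclically, and the other edges of its component towards it. Orient each tree component towards a leaf. All out-degrees
are at most 1, and all in-degrees at most $q-1$. If $M$ is the matrix of this digraph, then $M^TM$ is the diagonal matrix
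of in-degrees. So $\lambda_1(\Gamma_\xi)=\|M+M^T\|\leqslant2\sqrt{q-1}$.\qed
\end{pf}

Together with Theorem~\ref{field}, this lemma is enough for (\ref{bound}). For the identity (\ref{formula}) we also
need the following.

\begin{lemma}\label{twice}
If $\xi\neq0$, then $\lambda_1(\Gamma_\xi)\leqslant\lambda_2(CD(k,q))$.
\end{lemma}

\begin{pf}
Let $H_\xi\leqslant H$ be the stabilizer of $\xi$ under conjugation. It contains the centre $Z(H)$, and it permutes the
components of $\Gamma_\xi$. If $gC\neq C$ for a component $C$ and some $g\in H_\xi$, then $C\cup gC$ is an induced
subgraph in which $\lambda_1(C)$ is a double eigenvalue. Interlacing then gives
$\lambda_1(C)\leqslant\lambda_2(CD(k,q))$. So we suppose that $H_\xi$ preserves a component $C$, and seek a contradiction.

Since $H$ is a nonabelian $p$-group, its second centre contains a noncentral element $g$. This fails to commute with $x$
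or $y$, say with $x$. The commutator map $a\mapsto[g,1+ax]$ is then an injective homomorphism $F\to Z(H)$. The elements of
its image $E$ have no terms of degree 1, so $E$ meets $U_x$ and $U_y$ trivially. Being central, $E$ therefore acts freely
on vertices.

An automorphism of a finite tree which preserves the two colour classes fixes a vertex. So $C$ is not a tree, and by
Lemma~\ref{cycles} it has a unique cycle and $k\geqslant4$. A colour-preserving reflection of this cycle also fixes a
vertex. So $E$ acts on the cycle by rotations and is cyclic, which means that $q=p$ is an odd prime. Now $H_\xi$ has odd
order and acts freely on the edges of the cycle, so $H_\xi$ is cyclic too.

Let $m$ be the length of $w_k$, and $\s_m\neq0$ the part of $\s$ of degree $m$. By Lemma~\ref{det}(ii), the elementary
abelian group $1+\s_m$ lies in $Z(H)$. For $k=4$ it has order $p^2$, a contradiction. So $k\geqslant5$ and $m\geqslant4$.

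The grading of $\A$ extends to matrices over $F[t,t^{-1}]$, with $t$ of degree 2. As $p$ is odd, the trace form on
traceless matrices is nondegenerate. Hence there is a traceless matrix $\Xi\neq0$, with terms of degrees between $-m$ and
$-1$, such that $\xi(z)$ is the constant term of $\operatorname{Tr}(\Xi z)$ for every traceless $z\in\A$ without constant
term. Multiply $\Xi$ by a power of $t$ to obtain $z_0\in\A$ whose lowest part has degree $m-1$ or $m-2$. Since $z_0$ is
traceless, $z_0^2$ is scalar and $\det(1+z_0)=1-z_0^2$. So
\[\gamma=(1+z_0)(1-z_0^2)^{-1/2}\]
lies in $\widehat H$, and it commutes with $\Xi$. By Lemma~\ref{det}(ii), its image in $\A_k$ lies in $H_\xi$. This image
is not in $1+\s_m$, and it has order $p$ because $p(m-2)>m$. Thus $H_\xi$ has two subgroups of order $p$ and is not
cyclic.\qed
\end{pf}

\section{From Fields to Rings}\label{rings}

\noindent{\sc Proof of Theorem~\ref{local}.}
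We use induction on $|R|$, there being nothing to prove for a field. Let $\mathfrak m\neq0$ be the maximal ideal,
$F=R/\mathfrak m$, and $J=jR$ a minimal nonzero ideal. Then $\mathfrak mJ=0$ and $J^2=0$, so $jz$ makes sense for
$z\in\s(F)$. Let $N$ be the kernel of $H(R)\to H(R/J)$. Its orbits are the fibres of $CD(k,R)\to CD(k,R/J)$. A vertex lying
over $v\in CD(k,q)$ has stabilizer $1+jFn_v$ in $N$. By Lemmas~\ref{det}(i) and~\ref{cycles},
\[N=1+j\,\s(F)\cong(\s(F),+).\]

As usual in Clifford theory, we decompose the space of functions on the vertices under $N$. The summands are
\[W_\xi=\{f:f((1+jz)\tilde v)=\psi(\xi(z))f(\tilde v)\text{ for all $z\in\s(F)$ and all vertices $\tilde v$}\},\]
where $\xi$ ranges over the linear functionals on $\s(F)$. Each is invariant under the adjacency matrix $A$. The space $W_0$
consists of the functions pulled back from $CD(k,R/J)$, and is covered by the induction hypothesis.

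Let $\xi\neq0$, and let $f\in W_\xi$ be an eigenfunction with eigenvalue $\lambda$. If $f$ is nonzero at a vertex over $v$,
then $\psi(a\xi(n_v))=1$ for all $a\in F$, so $v\in\Gamma_\xi$. Hence $\lambda$ is an eigenvalue of the subgraph
$\widetilde\Gamma_\xi$ induced on the preimage of $\Gamma_\xi$. The Perron vector of each component of $\Gamma_\xi$ pulls
back to a positive eigenvector of its preimage, with eigenvalue multiplied by $|R|/q$. Therefore
\[|\lambda|\leqslant\lambda_1(\widetilde\Gamma_\xi)=\frac{|R|}q\,\lambda_1(\Gamma_\xi),\]
and Lemmas~\ref{cycles} and~\ref{twice} give the stated bound.

For the last assertion we may pass to a quotient of $R$ of order $q^2$, so that $J=\mathfrak m$. Fix $r$, and let $\Delta$ be
a ball of radius $r$ in $CD(k,q)$. For large $k$, the girth bound shows that $\Delta$ induces a tree, and
$\dim\s(F)>|\Delta|$. So $\Delta\subseteq\Gamma_\xi$ for some $\xi\neq0$. Lift $\Delta$ to a tree $\{\tilde v:v\in\Delta\}$ in
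$CD(k,R)$. Let $f_v\in W_\xi$ be the function supported on $N\tilde v$ with $f_v(\tilde v)=1$. These functions are orthogonal
and have equal norms. For adjacent $u,v\in\Delta$, the group $1+jFn_v$ is transitive on the $q$ neighbours of $\tilde v$ over
$u$, so $(Af_u)(\tilde v)=q$. The compression of $A$ to the span of the $f_v$ is thus $q$ times the adjacency matrix of
$\Delta$. Finally, $\lambda_1(\Delta)\to2\sqrt{q-1}$ as $r\to\infty$.\qed

\medskip\noindent{\sc Proof of Theorem~\ref{main}.}
If $q=2$ then (\ref{bound}) is trivial, so let $q\geqslant3$. Write $R=R_1\times\cdots\times R_s$, where $R_i$ is local with
residue field $\F_{q_i}$. By Theorem~\ref{local},
\[\lambda_2(CD(k,R_i))/|R_i|=\lambda_2(CD(k,q_i))/q_i.\]
The groups $U_x$ and $U_y$, and hence $H$, are the direct products of the corresponding groups over the $R_i$. So the
point-line incidence matrix of $CD(k,R)$ is the Kronecker product of those of the $CD(k,R_i)$. Singular values multiply, and
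the two largest singular values of the $i$-th factor are $|R_i|$ and $\lambda_2(CD(k,R_i))$. This gives (\ref{formula}), and
Theorem~\ref{field} then gives (\ref{bound}).\qed

\medskip
To see that (\ref{formula}) can fail when $q=2$, take $k=4$ and $R=\Z/4\Z$. Replacing $p_3$ by $p_3+p_1p_2$ and $\ell_4$ by
$\ell_4+\ell_1\ell_2$ turns the right sides of the three equations into $p_1\ell_1$, $p_1^2\ell_1$ and $p_1\ell_1^2$. By Fourier
analysis in the last three coordinates, the singular values of $\bigl[\zeta_4^{\,ab(1+a+b)}\bigr]_{a,b\in R}$ are eigenvalues
of $D(4,R)$. The entries depend only on $a,b$ modulo 2, and the largest singular value is $4\cos\frac\pi8$. But $CD(4,2)$ is an
8-cycle, so the right side of (\ref{formula}) is only $\cos\frac\pi4$.

\section{Exact Values of the Second Eigenvalue}\label{exact}

For $p\geqslant5$, the eigenvalues of $D(4,q)$ are $0$, $\pm\sqrt q$, $\pm\sqrt{2q}$, $\pm q$ and all $\pm\varepsilon$ with
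$\varepsilon$ a cubic sum \cite[Sec.6]{MSW}. For even $q\geqslant8$, the number $2\sqrt q$ is an eigenvalue of $D(4,q)$
\cite[Thm.5.1]{MSW}. The eigenvalues of $D(5,q)$ for odd $q$ were expressed by character sums in~\cite{GT}, using multiplicative
characters as eigenvectors. We use the same device to obtain them in the form we need.

\begin{lemma}\label{five}
Let $q$ be odd. For every twisted sum $\varepsilon$, the numbers $\pm|\varepsilon|$ are eigenvalues of $D(5,q)$. Every other
eigenvalue $\lambda$ of $D(5,q)$ is an eigenvalue of $D(4,q)$ or satisfies $\lambda^2\leqslant3q+2\sqrt q$.
\end{lemma}

\begin{pf}
By Lemma~\ref{coset}, the squares of the eigenvalues of $D(5,q)$ are the eigenvalues of the group ring element
$M=\sum_{g\in U_xU_y}g$ on the $U_x$-fixed vectors of the irreducible representations of $G$. Those representations which are
trivial on the central subgroup $1+Fw_5$ account for $D(4,q)$.

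Take any other irreducible representation. Conjugation by $1+ax$ multiplies $1+cw_4$ by $1+acw_5$. So every character of
$1+Fw_4$ occurs, including the trivial one. The fixed space of $1+Fw_4$ is invariant under $U_y$ and $1+Fw_3$, and conjugation by
$1+cw_3$ multiplies $1+by$ by $1+bcw_5$. By the same reasoning, there is a nonzero vector fixed by $K=1+Fy+Fw_4$. So the
representation occurs in the space of functions on $K\backslash G$.

Taking first rows of matrices identifies $K\backslash G$ with the set of pairs $(X,Y)$, where $X\in1+tF[t]$ is taken modulo $t^3$
and $Y\in F[t]$ modulo $t^2$. Here $1+ax$ adds $aX$ to $Y$, and $1+by$ adds $btY$ to $X$. Scaling the row by elements of $1+tF[t]$
commutes with $G$, so we may decompose according to the characters
\[\theta(1+u_1t+u_2t^2)=\psi\bigl(\beta u_1+\alpha(2u_2-u_1^2)\bigr),\qquad\alpha,\beta\in F.\]
The group $1+Fw_5$ acts nontrivially iff $\alpha\neq0$. The $U_x$-fixed functions of type $\theta$ have the form
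$\theta(X)\varphi(s)$, where $s$ is the coefficient of $t$ in $Y/X$. Evaluating at the row $(1,st)$ gives
\[(M\varphi)(s)=\sum_{a,b\in F}\psi\bigl(\beta ab+\alpha b(2s-a^2b)\bigr)\varphi(s-a^2b).\]
For $a\neq0$ put $c=1/a$ and $s'=s-a^2b$. The argument of $\psi$ becomes $f(cs)-f(cs')$, where $f(s)=\alpha s^2+\beta s$. So for
$\alpha\neq0$,
\[M=q\,e_0e_0^*+\sum_{c\neq0}v_cv_c^*,\qquad v_c(s)=\psi(f(cs)),\]
where $e_0$ is the indicator function of $0$. For $\chi\neq1$, the function $\overline\chi$ (extended by zero) is an eigenvector
with eigenvalue $|\varepsilon_{\chi,f}|^2$. The orthogonal complement of these eigenvectors is spanned by $e_0$ and the constants. On
it, $M$ is positive semidefinite with trace $2q-1+|\varepsilon_f-1|^2\leqslant3q+2\sqrt q$.\qed
\end{pf}

\noindent{\sc Proof of Theorem~\ref{sharp}.}
If $q\leqslant4$, then (ii) holds because $\lambda_2<|R|$, and (iii) holds with $c=4$. For $q>4$, Theorems~\ref{field}
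and~\ref{main} reduce all three assertions to the case $R=\F_q$. Then $2\sqrt q<q$, and the eigenvalues of $D(4,q)$ and $D(5,q)$
are eigenvalues of $CD(k,q)$ for all $k\geqslant5$. If $q$ is even, then $q\in\E$ and $2\sqrt q$ is such an eigenvalue, so we are
done by Theorem~\ref{field}.

Let $q$ be odd. Cubic and twisted sums have absolute value at most $2\sqrt q$ by Weil's bound, and these absolute values are
eigenvalues of $CD(k,q)$. So (i) and (iii) follow from Lemma~\ref{sums}(i),(iii) and Theorem~\ref{field}. Since
$3q+2\sqrt q<4q$, assertion (ii) follows from Lemmas~\ref{sums}(ii) and~\ref{five}.\qed

\section{New Eigenvalues over Fields of Square Order}\label{squares}

Let $q=r^2$. We prove Theorem~\ref{tower} by finding a small $(r+1)$-regular subgraph of $CD(k,q)$. The idea of obtaining such
subgraphs from subgroups defined over a subfield is due to Kamber and Kaufman~\cite{KK}, who applied it to Morgenstern's Ramanujan
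graphs.

\begin{lemma}\label{subgraph}
As $k\to\infty$, the graph $CD(k,q)$ has an $(r+1)$-regular subgraph containing a proportion $o(1)$ of its vertices.
\end{lemma}

\begin{pf}
Such subgraphs lift to covers, so we may take $k=4n-5$ with $n\geqslant3$. Then $H$ is a group of matrices over $F[t]/(t^n)$. Write
$\bar a=a^r$ for $a\in F$, and let $g^*$ be the transpose of $g$ with bars applied to all coefficients. For $\delta\in F$ with
$\delta\bar\delta=1$, put
\[\Phi_\delta=\begin{bmatrix}t&\delta t\\ \bar\delta t&1\end{bmatrix}.\]
Matrix multiplication shows that $(1+ax)^*\Phi_\delta(1+ax)$ is again of this form iff $\delta+a$ has norm 1. Likewise
$(1+by)^*\Phi_\delta(1+by)$ is of this form iff $\delta+\bar b$ has norm 1. Consider the edges $g\in H$ for which $g^*\Phi_1g$ is one
of the $\Phi_\delta$. Any vertex on one such edge lies on exactly $r+1$ of them, so they form an $(r+1)$-regular subgraph. Their
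proportion among all edges is at most $r+1$ divided by the length of the $H$-orbit of $\Phi_1$.

This length tends to infinity with $n$, provided the corresponding orbit over $F[t]$ is infinite. If $g\in SL_2(F[t])$ and
$g^*\Phi_1g=\Phi_1$, then $g^*$ is conjugate to $g^{-1}$ over $F(t)$, so $\operatorname{Tr}g\in\F_r[t]$. Take $g=(1+x)(1+by)$ with
$b\notin\F_r$. The coefficient of $t$ in $\operatorname{Tr}g^i$ is $i^2b$, and
$\operatorname{Tr}g^{pi}=(\operatorname{Tr}g^i)^p$. So no positive power of $g$ fixes $\Phi_1$, and the orbit is infinite.\qed
\end{pf}

\noindent{\sc Proof of Theorem~\ref{tower}.}
Let $Y$ be the subgraph of Lemma~\ref{subgraph}. Attach infinite trees to its vertices to obtain a $q$-regular graph $Y_\infty$. The
inclusion of $Y$ extends to a covering map $Y_\infty\to CD(k,q)$. The function equal to $r^{-i}$ at distance $i$ from $Y$ is an
eigenfunction of $Y_\infty$, with eigenvalue
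\[\mu=r+\frac{q-1}r=2\sqrt q-\frac1{\sqrt q}.\]
It is square-summable because $q-1<r^2$. Let $Y_d$ be the part of $Y_\infty$ within distance $d$ of $Y$. Truncating this function
shows that $\lambda_1(Y_d)\geqslant\mu-o(1)$ as $d\to\infty$, uniformly in $Y$.

Sum a non-negative eigenvector for $\lambda_1(Y_d)$ over the fibres of the covering map. This gives a nonzero function $f\geqslant0$
on $CD(k,q)$ with $Af\geqslant\lambda_1(Y_d)f$ pointwise, where $A$ is the adjacency matrix. Scale $f$ to have norm 1. For fixed $d$,
its support contains a proportion $o(1)$ of the vertices as $k\to\infty$, whereas each fibre over $CD(k_0,q)$ contains a fixed
proportion. By the Cauchy--Schwarz inequality, the projection of $f$ onto the functions pulled back from $CD(k_0,q)$ has norm $o(1)$.
The orthogonal component of $f$ therefore has Rayleigh quotient at least $\lambda_1(Y_d)-o(1)$. Now let $d\to\infty$.\qed

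\medskip
For example, when $q=4$ we have $\mu=3.5$ and $2\sqrt3\approx3.4641$. So $CD(k,4)$, which is not covered by Theorem~\ref{sharp}(i),
also fails to be Ramanujan for all large $k$.

\begin{thebibliography}{99}

\bibitem{Ax}J.~Ax, Zeroes of polynomials over finite fields, Amer. J. Math. 86 (1964) 255--261.

\bibitem{D}V.G.~Drinfeld, The proof of Petersson's conjecture for $GL(2)$ over a global field of characteristic $p$, Funct. Anal.
Appl. 22 (1988) 28--43.

\bibitem{GV}G.~van der Geer, M.~van der Vlugt, Reed--Muller codes and supersingular curves I, Compositio Math. 84 (1992) 333--367.

\bibitem{GT}H.~Gupta, V.~Taranchuk, On the eigenvalues of the graphs $D(5,q)$, Finite Fields Appl. 94 (2024) 102358.

\bibitem{HLW}S.~Hoory, N.~Linial, A.~Wigderson, Expander graphs and their applications, Bull. Amer. Math. Soc. 43 (2006) 439--561.

\bibitem{KK}A.~Kamber, T.~Kaufman, Combinatorics via closed orbits: number theoretic Ramanujan graphs are not unique neighbor
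expanders, arXiv:2103.04311.

\bibitem{K}N.M.~Katz, Exponential Sums and Differential Equations, Ann. of Math. Studies 124, Princeton Univ. Press, 1990.

\bibitem{LU}F.~Lazebnik, V.A.~Ustimenko, Explicit construction of graphs with an arbitrary large girth and of large size, Discrete
Appl. Math. 60 (1995) 275--284.

\bibitem{LW}F.~Lazebnik, Y.~Wang, Some families of graphs, hypergraphs and digraphs defined by triangular systems of polynomial
equations, Electron. J. Combin. (2026), Dynamic Survey DS28.

\bibitem{LN}R.~Lidl, H.~Niederreiter, Finite Fields, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{MSW}G.E.~Moorhouse, S.~Sun, J.~Williford, The eigenvalues of the graphs $D(4,q)$, arXiv:1701.03685.

\bibitem{Xi}P.~Xi, Equidistributions of Jacobi sums, arXiv:1809.04286.

\bibitem{YCZS}F.~Yang, H.~Cai, C.~Zhang, Q.~Sun, A proof of Ustimenko's eigenvalue conjecture for the graphs $D(k,q)$ via
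Bruhat--Tits quotients, arXiv:2612.41063.

\end{thebibliography}
\end{document}
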